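# A short proof of perfect packing for degenerate graphs with many bare paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Böttcher, Clemens, Hladký, Piguet and Taraz proved that graphs of bounded degeneracy and maximum degree $cn/\log n$ pack perfectly into any dense quasirandom graph, provided that enough of them are non-spanning and supply bare paths and vertices of odd degree. This is the main step in their proof of the tree packing conjecture for trees of maximum degree $cn/\log n$, and it relies on Keevash's theory of designs. We give a short proof of a slightly stronger statement. It uses only martingale concentration and two classical facts about bipartite matchings.

## 1. Introduction

A family of graphs, the *guests*, *packs* into a *host* $H$ if $H$ contains edge-disjoint copies of all of them. The packing is *perfect* if the copies cover every edge. Two problems on trees have guided the study of perfect packings of large sparse guests.

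**Conjecture 1 (Ringel).** *If $T$ is a tree with $n$ edges, then $K_{2n+1}$ decomposes into copies of $T$.*

**Conjecture 2 (Gyárfás's tree packing conjecture).** *Any trees $T_1,\dots,T_n$ with $v(T_s)=s$ pack into $K_n$.*

For bounded degree trees, approximate versions were proved by Böttcher, Hladký, Piguet and Taraz [5], and exact versions for large $n$ by Joos, Kim, Kühn and Osthus [9]. Conjecture 1 was then settled for large $n$ by Montgomery, Pokrovskiy and Sudakov [15] and by Keevash and Staden [11]. Towards Conjecture 2, Janzer and Montgomery [8] packed a linear number of the largest trees.

Another line of work allows more general guests and hosts. A graph is *$D$-degenerate* if its vertices can be ordered so that each has at most $D$ earlier neighbours. Write $N_H(S)$ for the common neighbourhood of $S$, with $N_H(\emptyset)=V(H)$. An $n$-vertex graph $H$ with $p\binom n2$ edges is *$(\xi,L)$-quasirandom* if $|N_H(S)|=(1\pm\xi)p^{|S|}n$ whenever $|S|\le L$. Allen, Böttcher, Hladký and Piguet [3] found almost perfect packings of degenerate guests in quasirandom hosts. These can be made perfect when there are many leaves.

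**Theorem 3 (Allen, Böttcher, Clemens and Taraz [2]).** *For all $D$ and $\mu,d>0$ there are $c,\xi>0$ such that the following holds for large $n$. Let $H$ be $(\xi,4D+7)$-quasirandom with $n$ vertices and at least $dn^2$ edges. Consider $D$-degenerate guests of order at most $n$ and maximum degree at most $cn/\log n$, with at most $e(H)$ edges in total. If at least $\mu n$ of them have at most $(1-\mu)n$ vertices and at least $\mu n$ leaves, then they pack into $H$.*

A path is *bare* if all its vertices have degree two. A tree with few leaves has many bare paths. Allen, Böttcher, Clemens, Hladký, Piguet and Taraz [1] proved the corresponding packing theorem, which is our subject.

### 1.1. Our results

**Theorem 4 (main result).** *For all $D\in\mathbb N$ and $\delta,d>0$ there are $n_0,L\in\mathbb N$ and $c,\xi>0$ such that the following holds for $n>n_0$. Let $H$ be $(\xi,L)$-quasirandom with $n$ vertices and at least $dn^2$ edges. Let $(G_s)_{s\in\mathcal G}$ be $D$-degenerate graphs of order at most $n$ and maximum degree at most $cn/\log n$, with at most $e(H)$ edges in total. Suppose that $\mathcal J,\mathcal K\subseteq\mathcal G$ are disjoint and that*

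- *(a) $v(G_s)\le(1-\delta)n$ for each $s\in\mathcal J\cup\mathcal K$;*
- *(b) $|\mathcal J|\ge\delta n$, and each $G_s$ with $s\in\mathcal J$ has $\delta n$ vertex-disjoint bare paths of length $8$;*
- *(c) each $G_s$ with $s\in\mathcal K$ has an independent set $X_s$ of at most $cn/\log n$ vertices, whose degrees are odd and at most $D$, and $\sum_{s\in\mathcal K}|X_s|\ge(1+\delta)n$.*

*Then $(G_s)_{s\in\mathcal G}$ packs into $H$.*

This contains the main result of [1] (Theorem 10 there), which asks for bare paths of length $11$ and for all vertices in (c) to have the same degree. As in [1], Theorems 3 and 4 together give a result for trees.

**Theorem 5 ([1]).** *For all $\delta,d>0$ there are $L$ and $c,\xi>0$ such that the following holds for large $n$. Let $H$ be $(\xi,L)$-quasirandom with $n$ vertices and at least $dn^2$ edges. Consider trees of order at most $n$ and maximum degree at most $cn/\log n$, with at most $e(H)$ edges in total. If at least $(\frac12+\delta)n$ of them have order between $\delta n$ and $(1-\delta)n$, then they pack into $H$.*

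Taking $H=K_n$ and $\delta=1/8$ gives Conjecture 2 for large $n$ and trees of maximum degree at most $cn/\log n$.

### 1.2. Comparison with earlier work

The only previous proof of the main result of [1] that we know is the original one. It extends the analysis in [2, 3], analyses a second random process for packing paths, corrects densities and degrees exactly, and then applies a design theorem of Keevash [10]. Our proof of Theorem 4 uses no result from [1, 2, 3] and no design theory. A greedy argument with $4$-cycles replaces the design theorem, and the random packing has to maintain only the sizes of common neighbourhoods.

Several ideas are borrowed.

- From [1] we take the plan of reserving bare paths whose ends lie on a few prescribed pairs, and of correcting parities with odd vertices.
- The random greedy embedding, its diet and cover conditions, the two-vertex estimate in Lemma 15(c), and the postponing of an independent set come from [3]. We give short proofs of the qualitative versions we need.
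- Finishing by a sequence of random matchings follows [2].
- Discarding edges to equalise probabilities is a standard device in the nibble method; see [14].
- Completing a spanning embedding by switching vertices follows Böttcher, Montgomery, Parczyk and Person [6].
- Our manipulation of a closed trail is in the spirit of the transformers of Barber, Kühn, Lo and Osthus [4].

### 1.3. Organisation

Section 2 deduces Theorem 5. Section 3 outlines the proof of Theorem 4, and Section 4 lists our tools. Section 5 reduces Theorem 4 to five stages. Section 6 treats the embedding of one guest, and Sections 7–11 carry out the stages.

## 2. Deducing the tree packing result from the main theorem

*Proof of Theorem 5.* We follow [1]. Put $\delta'=\delta/100$ and consider the trees of order between $\delta n$ and $(1-\delta)n$. If at least $\delta'n$ of them have at least $\delta'n$ leaves, apply Theorem 3.

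Otherwise let $\mathcal J$ index $\lceil\delta'n\rceil$ of them with fewer than $\delta'n$ leaves. Such a tree has fewer than $2\delta'n$ vertices of degree other than two, and its remaining vertices form fewer than $2\delta'n$ bare paths. So it has at least $(\delta-2\delta')n/9-2\delta'n\ge\delta'n$ disjoint bare paths of length $8$. Let $\mathcal K$ index the other trees under consideration, and let each $X_s$ consist of two leaves. Theorem 4 now applies with $\delta'$. ∎

## 3. Outline of the proof of the main theorem

We split $V(H)$ into cyclically ordered blocks of four vertices and write $i+1$ for the successor of $i$ in its block. A *spoke at $i$* is a path $i,v,i+1$. In Stage A we reserve a sparse random family of spokes.

In Stage B we pack all guests at random, but leave some with *gaps*. A gap at $i$ is a missing path of length four from $i$ to $i+2$. It can be filled by a spoke at $i$ followed by a spoke at $i+1$. If every $i$ has exactly as many spokes as the gaps ask of it, then distributing the spokes is a sequence of bipartite matching problems. This is Stage E.

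We reserve slightly too few spokes, and the edges left over from Stage B must make up the difference. The main observation is that *a $4$-cycle is worth two spokes*. Let $xyzy'$ be a $4$-cycle, and let $(i-1),x,i$ and $(i+1),z,(i+2)$ be spokes. Together their edges form the two paths

$$(i-1),\,x,\,y,\,z,\,(i+1)\qquad\text{and}\qquad i,\,x,\,y',\,z,\,(i+2).\tag{1}$$

These fill a gap at $i-1$ and a gap at $i$. Those gaps would otherwise have needed one spoke at $i-1$, one at $i+1$, and two at $i$, so we have saved two spokes at $i$. It therefore suffices to cut the leftover into $4$-cycles (Stage C) and to send each one to a place where spokes are short (Stage D). Both stages are greedy.

## 4. Probabilistic tools and matchings

The first lemma is Freedman's inequality [7], with the sum of the conditional variances bounded by $RM$.

**Lemma 6.** *Let $Y_1,\dots,Y_k\in[0,R]$ be adapted to a filtration, with conditional means $\mu_j$ that always satisfy $\sum_j\mu_j\le M$. Let $0<a\le M$. With probability at least $1-2e^{-a^2/(4RM)}$ we have $\sum_{j\le t}Y_j=\sum_{j\le t}\mu_j\pm a$ for all $t$.*

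**Lemma 7 (see [13]).** *A function of a uniformly random permutation of $[n]$ that changes by at most $2$ under any transposition is within $a$ of its mean with probability at least $1-2e^{-a^2/(8n)}$.*

The next two facts are standard consequences of the theorems of Birkhoff–von Neumann and of Hall; see [12].

**Lemma 8.** *Let $F$ be a bipartite graph with parts $X$ and $Y$.*

- *(a) Suppose nonnegative edge weights sum to $1$ at each vertex of $X$ and to at most $1$ at each vertex of $Y$. Then some random matching covering $X$ contains each edge with probability equal to its weight.*
- *(b) Suppose $|X|=|Y|$, the minimum degree is at least $x$, and any two $x$-sets in opposite parts span an edge. Then $F$ has a perfect matching.*

## 5. The proof of the main theorem

### 5.1. Constants

We may assume $\delta\le1/10$. Choose constants, each sufficiently small in terms of those before it:

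$$\tfrac1D,\delta,d\gg\lambda\gg\gamma\gg\varepsilon\gg\beta\gg\kappa\gg\tfrac1L\gg\zeta\gg\xi\gg c\gg\tfrac1n .$$

We prove Theorem 4 with $4L$ in place of $L$. Let $p_0\ge2d$ be the density of $H$, and set

$$\Delta=\frac{cn}{\log n},\qquad m=\frac{\lambda^2n}2,\qquad \mu=2\lambda^2-8\gamma,\qquad q=\frac{p_0-\mu}2 .$$

The constant hidden in $O(\cdot)$ never depends on $c$ or $n$. It depends only on parameters that precede all those shown inside the brackets.

An event is *very likely* if it fails with probability at most $n^{-K}$, where $K\to\infty$ as $c\to0$ with the earlier constants fixed. So we may take union bounds over $n^{O(1)}$ very likely events. If $R=O(\Delta)$ and $M=O(n)$, the conclusion of Lemma 6 with $a=\xi n$ is very likely.

An $n$-vertex graph is *$(\zeta,p)$-typical* if $|N(S)|=(p^{|S|}\pm\zeta)n$ for all $|S|\le L$.

### 5.2. Adjusting the family

Add single edges as new guests until $\sum_s e(G_s)=e(H)$. Shrink $\mathcal J$ to size $\lfloor\lambda n\rfloor$. Shrink $\mathcal K$ to a minimal set satisfying (c), so that $|\mathcal K|\le\sum_s|X_s|\le2n$.

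Delete the isolated vertices of the guests outside $\mathcal J\cup\mathcal K$. While two of these guests have at most $n/2$ vertices, replace them by their disjoint union. Afterwards all but at most one of them have more than $n/4$ edges, so there are at most $5n$ guests altogether. Finally, pad each guest outside $\mathcal J\cup\mathcal K$ with isolated vertices to order $n$.

### 5.3. Spokes and gaps

We shall partition $V(H)$ into cyclically ordered *blocks* of size four and at most three *exceptional* vertices. Vertices in blocks are called *hubs*, and expressions such as $i+1$ are read within the block of $i$. A *spoke at $i$* is a path $i,v,i+1$ with $v$ outside that block. For a family $B$ of spokes, $B(i)$ denotes the set of middle vertices of its spokes at $i$.

Given the partition, each $s\in\mathcal J$ receives an independent random *template*. Put $\nu=(1-\lambda)(1-3\delta/8)$ and $\omega=(1-\lambda)\delta/8$, and make the following choices independently.

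- Select each block with probability $\lambda$. In each selected block choose a uniformly random hub $i$. The template has a *gap at $i$*, with *ends* $i$ and $i+2$.
- Put each vertex of an unselected block into $V_s$, $W_s$ or $U_s$, with probabilities $1-3\delta/8$, $\delta/8$ and $\delta/4$.
- Put each exceptional vertex into $V_s$ with probability $\nu$, into $W_s$ with probability $3\omega/2$, and otherwise into $U_s$.

Thus a hub lies in $V_s$ with probability $\nu$ and in $W_s$ with probability $\omega$. Every vertex lies in $U_s$ with probability at least $\delta/8$. Let $\mathcal J_i$ be the set of guests with a gap at $i$, and let $\mathcal S_i=\mathcal J_{i-1}\cup\mathcal J_i$.

To embed $G_s$ *with gaps*, we assign to each gap its own bare path $x_1\dots x_9$ from (b). For a gap at $i$, we map $x_3$ to $i$ and $x_7$ to $i+2$, and omit $x_4,x_5,x_6$. All other vertices of $G_s$ go to $V_s\cup W_s$. We *fill* this gap by supplying a path of length four from $i$ to $i+2$ whose inner vertices lie in $U_s\cup\{i+1\}$ and are not yet used by $G_s$.

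### 5.4. The packing stages

**Lemma 9 (Stage A, spokes).** *There are a partition as above, a family $B$ of edge-disjoint spokes in $H$, and graphs $H^1,H^2$ with the following properties.*

- *(A1) $B$, $H^1$ and $H^2$ partition those edges of $H$ that neither lie inside a block nor join two exceptional vertices. Both $H^1$ and $H^2$ are $(\zeta/3,q)$-typical.*
- *(A2) $|B(i)|=m-2\gamma n\pm\gamma n/2$ for each hub $i$, and each vertex lies in at most $2m$ sets $B(i)$.*
- *(A3) For hubs $i\ne j$ we have $|B(i)\cap B(j)|\le5\lambda^4n$. If they lie in different blocks, then $|B(i)\cap B(j)|\ge\lambda^5n$.*
- *(A4) For each set $Z$ of at most four vertices, at least $\lambda^{17}n$ hubs $i$ satisfy $Z\subseteq B(i)\cap B(i+2)$.*

**Lemma 10 (Stage A, templates).** *Very likely the following hold for every hub $i$.*

- *(T1) $|\mathcal S_i|=m\pm\gamma n/2$, and $|\mathcal S_i\cap\mathcal S_j|\le\lambda m$ for all hubs $j$ in other blocks. Each guest lies in at most $\lambda n$ sets $\mathcal S_j$.*
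- *(T2) Any three vertices outside the block of $i$ lie together in $U_s$ for at least $\lambda^3n$ guests $s\in\mathcal J_i$.*
- *(T3) Let $X\subseteq\mathcal S_i$ and $Y\subseteq B(i)$. If $X=\mathcal S_i$, or $Y=B(i)$, or $|X|,|Y|\ge\delta m/20$, then at least $\delta|X||Y|/10$ pairs $(s,v)\in X\times Y$ have $v\in U_s$.*

**Lemma 11 (Stage B, bulk embedding and parity).** *Very likely the templates have the following property. For every $A\subseteq V(H)$ of even size there are edge-disjoint embeddings of all guests in $H^1\cup H^2$, those in $\mathcal J$ being embedded with gaps, such that the graph $R$ of edges of $H$ that are neither used nor in spokes is connected, has maximum degree at most $10\gamma n$, and has $A$ as its set of odd-degree vertices.*

Fix templates satisfying Lemmas 10 and 11. From now on a spoke is *spent* once we commit its edges to some purpose, and a gap is *open* until it is filled. The *deficit* $\operatorname{def}(i)$ is the number of open gaps at $i-1$ and $i$, minus the number of unspent spokes at $i$. Initially it lies in $[\gamma n,3\gamma n]$, by (A2) and (T1). Since $\sum_se(G_s)=e(H)$, there are always four unused edges for each open gap. Hence

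$$\#\{\text{edges neither used nor in unspent spokes}\}=2\sum_i\operatorname{def}(i).\tag{2}$$

**Lemma 12 (Stage C, cutting into $4$-cycles).** *For some packing as in Lemma 11, we can spend spokes so that the edges counted in (2) split into a family $\mathcal C$ of $O(\gamma n^2)$ four-cycles. Every deficit is then even, nonnegative and $O(\sqrt\gamma n)$, and every vertex lies on $O(\sqrt\gamma n)$ cycles of $\mathcal C$ and spent spokes.*

**Lemma 13 (Stage D, absorbing the $4$-cycles).** *Using the edges of $\mathcal C$ and of further spokes, we can fill some gaps so that every deficit becomes zero. Afterwards each guest has $O(\sqrt\gamma n)$ filled gaps, and each vertex lies on $O(\sqrt\gamma n)$ filling paths and spent spokes.*

**Lemma 14 (Stage E, completion).** *The remaining gaps can be filled with the unspent spokes.*

Once all gaps are filled, every guest is fully embedded. So Lemmas 9–14 prove Theorem 4.

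## 6. Embedding one graph

In this section $\Gamma$ is any $(\zeta,p)$-typical graph on $V(H)$ with $p\ge\gamma$, and $N=N_\Gamma$. Our random embeddings may fail, in which case they use no edges. A random embedding into $\Gamma$ is *$e$-balanced* if it very likely succeeds and

- (U1) each edge of $\Gamma$ is used with probability $2e/(pn^2)\pm\varepsilon/n$;
- (U2) any two edges with a common vertex are both used with probability $O(\Delta/n^2)$.

### 6.1. The random greedy embedding

Let $G$ have vertex set $[g]$, where $g\le(1-\beta/2)n$, and maximum degree at most $\Delta$. Suppose that each vertex has at most $2D$ earlier neighbours, its *parents*.

The algorithm *RandomEmbedding* of [3] chooses $\phi(1),\dots,\phi(g)$ in turn. Let $F_t$ be the set of host vertices unused after $t$ steps, let $P_t$ be the image of the parents of $t$, and put $f_t(S)=|N(S)\cap F_t|/(n-t)$. At step $t$ the algorithm fails unless the *diet condition*

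$$f_{t-1}(S)=p^{|S|}\pm\kappa\qquad\text{for all }|S|\le4D$$

holds. If it holds, $\phi(t)$ is chosen uniformly from $C_t=N(P_t)\cap F_{t-1}$. At every step performed we therefore have, for $|S|\le2D$,

$$|C_t|=(1\pm O(\kappa))p^{|P_t|}(n-t+1),\qquad \mathbf P[\phi(t)\in N(S)\mid\text{past}]=(1\pm O(\kappa))p^{|S\setminus P_t|}.\tag{3}$$

**Lemma 15.**

- *(a) RandomEmbedding very likely succeeds.*
- *(b) Fix a host vertex $v$, a time $t$ and weights $a_1,\dots,a_t\in[0,1]$. Very likely, either $v\notin F_t$ or*
$$\sum_{x\le t}a_x\,p^{-|P_x|}\,\mathbf 1[v\in N(P_x)]=\sum_{x\le t}a_x\pm O(\kappa n).$$
- *(c) Let $x\ne y$ be guest vertices, and let $h=1$ if they are adjacent and $h=0$ otherwise. Let $u\ne v$ be host vertices, adjacent if $h=1$. Then*
$$\mathbf P[\phi(x)=u,\ \phi(y)=v]=(1\pm O(\kappa))\,p^{-h}n^{-2}\qquad\text{and}\qquad\mathbf P[\phi(x)=u]=(1\pm O(\kappa))/n.$$
- *(d) Any $k\le3$ guest vertices receive prescribed images with probability $O(n^{-k})$.*

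We shall also apply the lemma after appending up to two vertices to $G$, and to $(6\zeta,p)$-typical hosts with at least $n/2$ vertices. This changes $\zeta$ and $c$ only by absolute factors, which is harmless.

*Proof.* (a) We control all set sizes up to $L$ at once, giving large sets little weight. Let

$$\eta_t=\max_{|S|\le L}2^{-|S|}\,\bigl|f_t(S)-p^{|S|}\bigr|.$$

Sets with $|S|>L-2D$ contribute at most $2^{2D-L}$. For a smaller set $S$, consider the increment

$$f_t(S)-f_{t-1}(S)=\frac{f_{t-1}(S)-\mathbf 1[\phi(t)\in N(S)]}{n-t}.$$

The indicator has conditional mean $f_{t-1}(S\cup P_t)/f_{t-1}(P_t)$. If $S\cap P_t=\emptyset$, then

$$|f_{t-1}(S)f_{t-1}(P_t)-f_{t-1}(S\cup P_t)|\le3\cdot2^{|S|+2D}\eta_{t-1}.$$

The conditional mean of the increment is then at most $\Lambda2^{|S|}\eta_{t-1}/n$ in absolute value, where $\Lambda=12\cdot4^D\gamma^{-2D}/\beta$. At most $L\Delta$ steps have $S\cap P_t\neq\emptyset$, and these contribute $o(1)$ in total.

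By Lemma 6, very likely the sum of the increments stays within $\zeta$ of the sum of their conditional means, for every such $S$. Then, as long as the algorithm runs,

$$\eta_t\le2^{2D-L}+3\zeta+\frac\Lambda n\sum_{j<t}\eta_j .$$

By induction $\eta_t\le e^\Lambda(2^{2D-L}+3\zeta)\le16^{-D}\kappa$, so the diet condition never fails.

(b) Put $I_y=p^{-1}\mathbf 1[\phi(y)\in N(v)]$ if step $y$ is performed and $v\in F_{y-1}$, and put $I_y=1$ otherwise. By (3), $I_y$ has conditional mean $1\pm O(\kappa)$. Define

$$M_y=\sum_{x\le t}a_x\prod_{z\le y,\ z\text{ a parent of }x}I_z .$$

Then $M_0=\sum_xa_x$. If $v\in F_t$, then $M_t$ is the sum we want. Moreover $M_y-M_{y-1}=b_y(I_y-1)$, where $b_y$ is determined before step $y$ and $0\le b_y\le\gamma^{-2D}\deg_G(y)$. Since $b_yI_y=O(\Delta)$ and $\sum_yb_y\le4D\gamma^{-2D}n$, Lemma 6 applied to the variables $b_yI_y$ gives the claim.

(c) Let $x<y$. Call $u$ the *target* of $x$, and $v$ the target of $y$. For $t<y$ with $t\ne x$, let $A_t$ consist of the targets of those of $x,y$ that come after $t$. Let $Z_t\subseteq A_t$ consist of the targets of those among them that have $t$ as a parent.

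The event in (c) says that the first $y$ steps obey the rules $\phi(x)=u$, $\phi(y)=v$, and $\phi(t)\in N(Z_t)\setminus A_t$ for all other $t$. If all earlier rules were obeyed, let $\pi_t$ be the conditional probability of obeying the rule at step $t$. There are three cases, each governed by (3).

- If $t\in\{x,y\}$, the earlier rules ensure that the target lies in $C_t$. So $\pi_t=(1\pm O(\kappa))p^{-|P_t|}/(n-t+1)$.
- If $Z_t\ne\emptyset$, then $\pi_t=(1\pm O(\kappa))p^{|Z_t|}$, as $Z_t$ is unused and hence disjoint from $P_t$. There are at most $4D$ such steps, and their exponents sum to $|P_x|+|P_y|-h$.
- Otherwise $\pi_t=1-|A_t\cap C_t|/|C_t|$, so
$$-\log\pi_t=(1\pm O(\kappa))\sum_{w\in A_t}\frac{\mathbf 1[w\in N(P_t)]}{p^{|P_t|}(n-t+1)} .$$

Let $\mathcal E$ be the event that every rule at a step performed is obeyed. On $\mathcal E$, let $\Pi$ be the product of the $\pi_t$ over these steps. Conditioning one step at a time gives $\mathbf E[\mathbf 1_{\mathcal E}/\Pi]=1$. The three cases show that always $\Pi\ge n^{-3}$.

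Let $\mathcal E'$ be the very likely event that the algorithm succeeds and that (b) holds for $u$ at time $x-1$ and for $v$ at time $y-1$, with weights $a_t=\beta n/(2(n-t+1))$. On $\mathcal E\cap\mathcal E'$, the factors of the third kind multiply to

$$(1\pm O(\kappa))\exp\Bigl(-\sum_{t<x}\frac1{n-t+1}-\sum_{t<y}\frac1{n-t+1}\Bigr)=(1\pm O(\kappa))\frac{(n-x+1)(n-y+1)}{n^2}.$$

Hence $\Pi=(1\pm O(\kappa))p^{-h}n^{-2}$ on $\mathcal E\cap\mathcal E'$. The complement of $\mathcal E'$ contributes at most $n^{3-K}$ to $\mathbf E[\mathbf 1_{\mathcal E}/\Pi]$, and the first formula follows. For the second, append an isolated vertex $y$ and sum over $v$.

(d) By (3), each choice has conditional probability $O(1/n)$. ∎

Since $G$ has $O(n\Delta)$ paths on three vertices, parts (c) and (d) show that RandomEmbedding is $e(G)$-balanced.

Call a host vertex *available* for $Y\subseteq V(G)$ if it lies in $N(\phi(Y))\cap F_g$.

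**Corollary 16.** *Let $g\le(1-\beta)n$, let $|Y|\le D$, and put $\theta=p^{|Y|}(1-g/n)$. Any $k\in\{1,2\}$ given host vertices are all available for $Y$ with probability $(1\pm O(\kappa))\theta^k$. Also $\mathbf P[\phi(z)=v,\ u\in F_g]\le2(n-g)/n^2$ for all $z,u,v$.*

*Proof.* Append $k$ vertices with neighbourhood $Y$. They land on the given vertices with probability $(1\pm O(\kappa))n^{-k}$. This requires those vertices to be available, and by (3) it then has conditional probability $(1\pm O(\kappa))(\theta n)^{-k}$. For the last claim, append one isolated vertex and argue in the same way. ∎

### 6.2. Spanning guests

**Lemma 17.** *Every $n$-vertex $D$-degenerate graph $G$ of maximum degree at most $\Delta$ has an $e(G)$-balanced random embedding into $\Gamma$.*

*Proof.* At least $n/(2D+1)$ vertices have degree at most $2D$, and $G$ is $(D+1)$-colourable. So there is an independent set $X\mathbin{\dot\cup}Y$ of such vertices with $|X|=\lceil\beta n\rceil$ and $|Y|=\lceil n/(7D^2)\rceil$. Take a degeneracy order of $G-X$, move $Y$ to the end, and let $\phi$ be given by RandomEmbedding. Let $U$ be the set of the $|X|$ unused host vertices.

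Call $y\in Y$ a *switcher* for $(x,u)\in X\times U$ if $u$ is adjacent to all of $\phi(N_G(y))$ and $\phi(y)$ is adjacent to all of $\phi(N_G(x))$. Apply Lemma 15(b) with weights $p^{\deg y}$ on $Y$ and $0$ elsewhere. Very likely, for each $u\in U$, at least $\gamma^{2D}|Y|/2$ vertices $y$ satisfy the first condition.

The first condition, and the set $\phi(N_G(x))$, are determined before $Y$ is embedded. By (3), each $y$ then satisfies the second condition with conditional probability at least $\gamma^{2D}/2$. By Lemma 6, very likely every pair has at least $\alpha n$ switchers, where $\alpha=\gamma^{4D}/(40D^2)$. If not, we fail.

Choose a uniformly random bijection $x\mapsto u_x$ from $X$ to $U$. Perform one round for each $x\in X$: choose uniformly a switcher $y$ for $(x,u_x)$ not chosen before, put $x$ on $\phi(y)$, and move $y$ to $u_x$. As $X\cup Y$ is independent, this yields an embedding of $G$. Each choice has conditional probability at most $2/(\alpha n)$.

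For (U1), fix an edge $uv$. The map $\phi$ uses it with probability $2e(G)/(pn^2)\pm O(\beta/n)$. The rounds can change its status in three ways, up to exchanging $u$ and $v$.

- It is used by $\phi$, and the guest vertex on one of its ends is then moved. The move has conditional probability at most $2|X|/(\alpha n)=O(\beta)$.
- For an edge $xz$ with $x\in X$, we have $\phi(z)=v$ and $x$ is put on $u$. There are at most $2D|X|$ such edges, each with probability at most $4/(\alpha n^2)$.
- For an edge $yz$ with $y\in Y$, we have $\phi(z)=v$ and $u\in U$, and $y$ is moved to $u$. There are at most $Dn$ such edges. By Corollary 16, each has probability at most $4|X|/(\alpha n^3)$.

Each way has total probability $O(\beta/n)$, which gives (U1).

For (U2), it suffices to show that three guest vertices end on prescribed images with probability $O(n^{-3})$. Lemma 15(d) gives a factor $O(1/n)$ for each of them that stays where $\phi$ put it. Each of the others requires one specified choice in one specified round, which gives another factor $O(1/n)$. If two of them need the same round, then some $u_x$ has a prescribed value, and this supplies the missing factor. ∎

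### 6.3. Guests with gaps

**Lemma 18.** *Let $s\in\mathcal J$, $\Gamma\subseteq H^1$ and $p\ge d/2$. There is a random embedding of $G_s$ with gaps that is $(e(G_s)-\lambda n)$-balanced, where probabilities include the choice of the template.*

*Proof.* By Lemma 6, very likely the template has $\lambda n/4\pm\zeta n$ gaps, and for all $|S|\le L$ we have

$$|N(S)\cap V_s|=\nu|N(S)|\pm\zeta n\qquad\text{and}\qquad|N(S)\cap W_s|=\omega|N(S)|\pm\zeta n.$$

If not, we fail.

For each gap, call the vertices $x_2$ and $x_8$ of its bare path *links*. Let $G'$ be obtained from $G_s$ by deleting $x_2,\dots,x_8$ from all these paths. Then $e(G')=e(G_s)-2\lambda n\pm8\zeta n$. Embed $G'$ into the $(6\zeta,p)$-typical graph $\Gamma[V_s]$ by RandomEmbedding.

Each link now has two embedded neighbours: an end of a gap and a vertex of $G'$. Their images have $(1\pm\beta)p^2\omega n$ common neighbours in $W_s$. Spread a unit of weight evenly over these. There are at most $\lambda n$ links, so each vertex of $W_s$ receives weight at most $2\lambda/(p^2\omega)\le1$. By Lemma 8(a), we can place the links injectively so that each is uniformly distributed on its common neighbourhood.

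For (U1), fix $uv\in E(\Gamma)$. By (A1), the template treats $u$ and $v$ independently. In what follows, $\approx$ hides a factor $1\pm O(\beta)$. The probability that $G'$ uses $uv$ is

$$\approx\nu^2\cdot\frac{2e(G')}{p(\nu n)^2}\approx\frac{2(e(G_s)-2\lambda n)}{pn^2}.$$

Put $\omega_v=\mathbf P[v\in W_s]$. Each hub is an end of a gap with probability $\lambda/2$. A link on $v$ can use the edge $uv$ in two ways.

- The vertex $u$ is the end adjacent to the link. The other neighbour of the link must land in $N(v)$, which has probability $\approx p$ by Lemma 15(c). If $u$ is a hub, the total probability is
$$\approx\frac\lambda2\cdot\omega_v\cdot p\cdot\frac1{p^2\omega n}=\frac\lambda{2pn}\cdot\frac{\omega_v}\omega .$$
If $u$ is exceptional, it is zero.
- The neighbour of the link in $G'$ lies on $u$. Summing over the $\approx pn$ possible ends in $N(v)$, the probability is
$$\approx pn\cdot\frac\lambda2\cdot\nu\,\omega_v\cdot\frac1{\nu n}\cdot\frac1{p^2\omega n}=\frac\lambda{2pn}\cdot\frac{\omega_v}\omega .$$

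Add the two symmetric cases with a link on $u$. In units of $\lambda/(2pn)$, the total is $1+1+1+1$ if $u$ and $v$ are hubs, and $\frac32+\frac32+0+1$ if $v$ is exceptional. In both cases it equals $2\lambda/(pn)$, which proves (U1).

For (U2), condition on the template. An embedded path on three vertices contains at most one link. Those avoiding the ends of gaps number $O(n\Delta)$, and each has prescribed images with probability $O(n^{-3})$. Any other such path is $x_1x_2x_3$ or $x_9x_8x_7$, and is determined by its end. So at most two of these can cover two given edges, each with probability $O(n^{-2})$. ∎

## 7. Stage A (Proofs of Lemmas 9 and 10)

Removing spokes creates a correlation between the neighbourhoods of $i$ and $i+1$. We cancel it by splitting the remaining edges between two hosts.

*Proof of Lemma 9.* Order $V(H)$ uniformly at random and cut it into blocks. Given $S$ with $|S|\le4L$, the *pattern* of a block is its adjacency matrix with $S$. By inclusion–exclusion, the number of vertices with any prescribed neighbourhood in $S$ is within $O(\xi n)$ of its expectation in $\mathbb G(n,p_0)$. By Lemma 7, we may fix the order so that, for every $S$, the same is true of the number of blocks with each pattern.

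For every two blocks, choose one of them at random and call it $Q$. For a block and an exceptional vertex, let $Q$ be the block. For each vertex $v$ on the other side, split $Q$ into two pairs of the form $\{i,i+1\}$, choosing one of the two possible ways at random. Call each resulting set $\{iv,(i+1)v\}$ a *domino*. Treat the dominoes independently, as follows.

- If exactly one of its two pairs is an edge of $H$, give this edge to $H^1$ or $H^2$ with equal probability.
- If both are edges, make them a spoke with probability $\mu/p_0^2$. Give both to $H^1$ with probability $q^2/p_0^2$, and both to $H^2$ with the same probability. Otherwise give one to each host, in random order.

This is well defined because $\mu\le p_0^2/2$ and $2q^2\le p_0^2/2$.

Imagine applying the procedure to $\mathbb G(n,p_0)$. Each domino would become a spoke with probability $\mu$. Each of its pairs would lie in $H^1$ with probability $(p_0-\mu)/2=q$, and both would with probability $q^2$. So the pairs covered by dominoes would lie in $H^1$ independently with probability $q$, and likewise for $H^2$.

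For a hub $i$ and a vertex $v$ outside its block, $\{iv,(i+1)v\}$ is a domino with probability $1/4$, or $1/2$ if $v$ is exceptional. In the imagined experiment we therefore have the following.

- The event $v\in B(i)$ has probability $\mu/4$ or $\mu/2$, where $\mu n/4=m-2\gamma n$.
- The event $v\in B(i)\cap B(j)$ has probability at most $\mu^2$. It has probability at least $(\mu/4)^2$ if $i$ and $j$ lie in different blocks that avoid $v$.
- The event $Z\subseteq B(i)\cap B(i+2)$ has probability at least $(\mu^2/4)^4\ge\lambda^{16}/2$, if the block of $i$ avoids $Z$.

Return to $H$. Each count in (A1)–(A4) refers to at most $L$ fixed blocks or exceptional vertices; let $S$ be their union. Up to $O(1)$, the count is a sum, over the other blocks, of independent variables in $[0,4]$ whose laws depend only on the patterns with $S$. By the choice of the order and Lemma 6, very likely every count is within $\zeta n/3$ of its expectation in the imagined experiment. This gives (A1)–(A4). ∎

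*Proof of Lemma 10.* We have $\mathbf P[s\in\mathcal J_i]=\lambda/4$ and $\mathbf P[s\in\mathcal S_i]=\lambda/2$, independently for different guests and blocks. The count in (T2) has mean at least $\lfloor\lambda n\rfloor(\lambda/4)(\delta/8)^3\ge2\lambda^3n$. So (T1) and (T2) follow from Lemma 6.

For (T3), condition on $\mathcal S_i$. Since $B(i)$ avoids the block of $i$, the count is a sum of independent variables in $[0,4]$, one for each guest and each block or exceptional vertex. Its mean is at least $\delta|X||Y|/8$. In the first two cases it suffices to treat $|Y|=1$ and $|X|=1$ respectively, and Lemma 6 gives exponentially small failure probabilities. In the third case it gives $e^{-\Omega(n^2)}$, which permits a union bound over all $X$ and $Y$. ∎

## 8. Stage B (Proof of Lemma 11)

### 8.1. The packing process

Put $e_s=e(G_s)-\lambda n$ for $s\in\mathcal J$, and $e_s=e(G_s)$ otherwise. Then

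$$\sum_s2e_s/n^2=p_0-2\lambda^2+o(1)=2q-8\gamma+o(1).$$

List the guests, beginning with $\mathcal J$. Cut the list into two parts, each contributing $q-4\gamma+o(1)$ to this sum. We pack the first part into $H^1$ and the second into $H^2$.

For the host in use we maintain a graph $\Gamma$ and a parameter $p$, initially the whole host and $q$. We also maintain a single forest $F$ on $V(H)$ with one *root* in each component. Initially $F$ has no edges. Each guest $G_s$ is processed as follows.

1. Fail if $\Gamma$ is not $(\zeta,p)$-typical. Otherwise take an $e_s$-balanced random embedding $\phi_s$ into $\Gamma$, and fail if it fails. For $s\in\mathcal J$ use Lemma 18, revealing the template only now. For $s\in\mathcal K$ use RandomEmbedding. For all other guests use Lemma 17.

2. If $s\in\mathcal K$, consider each $x\in X_s$ in turn. Suppose some root $v$ is available for $N_{G_s}(x)$ and lies in a different component of $F$ from $\phi_s(x)$. Then choose one such $v$ and add the edge $v\phi_s(x)$ to $F$; the vertex $v$ ceases to be a root. Call $x$ *active*, call $v$ its *spare position*, and call the edges from $v$ to $\phi_s(N_{G_s}(x))$ *spare*.

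3. Put $r=2e_s/(pn^2)+\varepsilon/n$. For $e\in E(\Gamma)$, let $\rho(e)$ be the probability with which step 1 uses $e$. By (U1), $0\le r-\rho(e)\le2\varepsilon/n$. Independently of $\phi_s$, choose a uniformly random colour in a fixed proper edge-colouring of $K_n$ with $n$ colours. *Mark* each edge $e\in E(\Gamma)$ of that colour with probability $n(r-\rho(e))$.

4. Delete the used, spare and marked edges from $\Gamma$, and replace $p$ by $p(1-r)$.

Each guest lowers $p$ by $2e_s/n^2+p\varepsilon/n$, and there are at most $5n$ guests. So $p$ ends at $4\gamma\pm6\varepsilon$ in both hosts. The guests in $\mathcal J$ lower it by at most $3D\lambda$, so they are all embedded in $H^1$ while $p\ge d/2$. Thus the hypotheses of Section 6 hold whenever we use them. If the process fails, we freeze all the variables below.

### 8.2. The process succeeds

Fix a host vertex $w$. For $s\in\mathcal K$, count the edges of $G_s$ that meet $X_s$ and are mapped to edges at $w$. This count is at most $\Delta$, and by Lemma 15(c) its conditional mean is at most $4D|X_s|/n$. By Lemma 6, very likely its sum over $s$ is at most $2\xi n$.

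A vertex is a spare position at most once, so $w$ then lies on at most $2\xi n+D$ spare edges. Also by Lemma 6, very likely $w$ lies on at most $11\varepsilon n$ marked edges.

Now fix $S$ with $|S|=k\le L$, and consider one guest. Each edge of $\Gamma$ is used or marked with probability $r+O(n^{-2})$. The marked edges form a matching. So by (U2), two edges with a common vertex are both used or marked with probability $O(\Delta/n^2)$.

Let $Y$ be the number of vertices of $N_\Gamma(S)$ having a used or marked edge to $S$. Then $Y\le L(\Delta+1)$, and inclusion–exclusion gives

$$\mathbf E[Y\mid\text{past}]=\bigl(1-(1-r)^k\bigr)|N_\Gamma(S)|\pm O(\Delta/n).$$

Apart from the effect of spare edges, the quantity $|N_\Gamma(S)|/p^k$ therefore changes by

$$\frac{\mathbf E[Y\mid\text{past}]-Y}{(p(1-r))^k}\pm O(\Delta/n).$$

By Lemma 6, very likely all partial sums of these changes are at most $\zeta n/3$ in absolute value. The spare edges contribute at most $\gamma^{-L}L(2\xi n+D)\le\zeta n/3$ in total.

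Both hosts start $(\zeta/3,q)$-typical, and $p\le q$. So very likely $\Gamma$ is $(\zeta,p)$-typical throughout, including at the end, and the process succeeds.

### 8.3. Parity correction

We claim that very likely $F$ ends as a spanning tree.

Split $\mathcal K$, in the order of processing, into an early part with $\sum|X_s|\ge(1+\delta/2)n$ and a late part with $\sum|X_s|\ge\delta n/3$. Say that $x\in X_s$ *sees* a set $Z$ if at least two vertices of $Z$ are available for $N_{G_s}(x)$. Distinct roots lie in different components. So if $x$ sees a set of current roots, then $x$ becomes active.

In Corollary 16 we have $\theta\ge\gamma^D\delta$. Let $M=\lceil1/\beta\rceil$ and $|Z|=M$. The number of available vertices in $Z$ has mean $(1\pm O(\kappa))M\theta$ and variance at most $O(\kappa)M^2\theta^2+2M\theta$. By Chebyshev's inequality, $x$ sees $Z$ with conditional probability at least $1-\delta/10$.

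Since $|X_s|\le\Delta$, Lemma 6 shows that very likely every $M$-set is seen by more than $n$ vertices from the early part. Fewer than $n$ vertices ever become active, so fewer than $M$ roots survive the early part.

Consequently fewer than $M$ vertices from the late part become active. But each of its vertices sees any given pair with conditional probability at least $\theta^2/2$. So very likely every pair is seen by more than $M$ of them. Hence only one root survives, and the claim follows.

Moving an active vertex $x\in X_s$ to its spare position $v$ preserves the packing. Any set of such moves can be made together, because each $X_s$ is independent, the spare positions are distinct, and no spare edge is used or spare for anything else. Since $x$ has odd degree, its move changes the parity of the degree in $R$ exactly at $\phi_s(x)$ and $v$. These are the ends of an edge of $F$.

Every vertex set of even size is the set of odd-degree vertices of some subgraph of a spanning tree. So suitable moves make $A$ the set of odd-degree vertices of $R$.

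The graph $R$ contains what remains of $H^1$, in which any two vertices have a common neighbour. So $R$ is connected. Each edge of $R$ remains in one of the two hosts, or is marked or spare, or was released by a move, or was excluded in (A1). Hence its maximum degree is at most

$$2(4\gamma+6\varepsilon+\zeta)n+11\varepsilon n+O(\xi n)\le10\gamma n.\qquad∎$$

## 9. Stage C (Proof of Lemma 12)

Spend one spoke at each hub of odd deficit, choosing greedily so that no vertex is the middle of more than $\sqrt n$ of them. Let $R_0$ be their union. Apply Lemma 11 with $A$ the set of odd-degree vertices of $R_0$.

Then $R\cup R_0$ is connected, has even degrees, and has maximum degree at most $11\gamma n$. All deficits are now even, so by (2) it has $4k$ edges for some integer $k$. Let $(v_t)_{t\in\mathbb Z_{4k}}$ be an Euler tour of it.

We modify this closed trail by the following operation. Suppose there are unspent spokes at $i$ through $v_{t-1}$ and through $v_{t+1}$. To *replace $v_t$ by $i$*, spend these two spokes, put the $4$-cycle $v_{t-1}\,v_t\,v_{t+1}\,(i+1)$ into $\mathcal C$, and redefine $v_t=i$. We again have a closed trail of length $4k$, and $\operatorname{def}(i)$ has increased by two. We perform two rounds.

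1. For each odd $t$, replace $v_t$ by a hub that differs from the current $v_{-t}$, $v_{-t-2}$ and $v_{-t+2}$.
2. For each pair $\{t,-t\}$ with $t$ even and $t\notin\{0,2k\}$, replace $v_t$ and $v_{-t}$ by the same hub.

In a trail, $v_{t-1}\ne v_{t+1}$ for every $t$. Together with the first round, this ensures that the four vertices $v_{t\pm1},v_{-t\pm1}$ are distinct in the second round. So each step needs a hub with unspent spokes through at most four given distinct vertices.

Call a hub *busy* once it has been chosen $\sqrt\gamma n$ times, and never choose a busy hub. There are $O(\gamma n^2)$ steps, so $O(\sqrt\gamma n)$ hubs become busy. Each vertex occurs $O(\sqrt\gamma n)$ times in the trail over the whole process, and each occurrence takes part in at most three replacements. So each vertex lies on $O(\sqrt\gamma n)$ spent spokes. Of the $\lambda^{17}n$ hubs offered by (A4), only $O(\sqrt\gamma n)$ are therefore excluded, and every step is possible.

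At the end $v_t=v_{-t}$ for every even $t$. So the trail splits into the $4$-cycles

$$v_t\,v_{t+1}\,v_{t+2}\,v_{-t-1},\qquad t=0,2,\dots,2k-2,$$

which we add to $\mathcal C$. We have $|\mathcal C|\le5k=O(\gamma n^2)$. The other bounds follow from the counts in the previous paragraph. ∎

## 10. Stage D (Proof of Lemma 13)

By (2) we have $|\mathcal C|=\frac12\sum_i\operatorname{def}(i)$. Give each cycle of $\mathcal C$ a *destination* hub, so that each $i$ is the destination of exactly $\operatorname{def}(i)/2$ cycles.

Let $xyzy'$ be a $4$-cycle disjoint from the block of a hub $j$. Suppose that the spoke at $j-1$ through $x$ and the spoke at $j+1$ through $z$ are present and unspent. To *absorb the cycle at $j$*, choose

- a guest $s\in\mathcal J_{j-1}$ whose gap at $j-1$ is open, with $x,y,z\in U_s$ not yet used by $G_s$;
- a guest $s'\in\mathcal J_j$ whose gap at $j$ is open, with $x,y',z\in U_{s'}$ not yet used by $G_{s'}$.

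Spend the two spokes and fill these gaps with the paths (1), taking $j$ for $i$. This lowers $\operatorname{def}(j)$ by two and changes no other deficit.

Process each cycle $xyzy'\in\mathcal C$, with destination $i$, in two steps.

1. Choose a hub $j$ whose block avoids $x,y,z,y',i$, with unspent spokes at $j-1$ through $x$ and at $j+1$ through $z$. Absorb the cycle at $j$.
2. Choose distinct $x'\in B(j)\cap B(i-1)$ and $z'\in B(j)\cap B(i+1)$ for which all four corresponding spokes are unspent. Spend the two spokes at $j$. They form the $4$-cycle $x'\,j\,z'\,(j+1)$, which we absorb at $i$.

The net effect is to lower $\operatorname{def}(i)$ by two and leave all other deficits unchanged. So at the end all deficits are zero.

It remains to make the choices. As before, never choose a vertex or guest that has already been chosen $\sqrt\gamma n$ times in this stage. There are $O(\gamma n^2)$ choices, so this rule excludes $O(\sqrt\gamma n)$ options each time.

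Together with Lemma 12, the rule ensures that every vertex, block and guest is involved with $O(\sqrt\gamma n)$ cycles. This gives the bounds claimed in Lemma 13. It also shows that spent spokes, filled gaps and used vertices exclude only $O(\sqrt\gamma n)$ further options. On the other hand, (A4), (A3) and (T2) offer at least $\lambda^{17}n$ options for each choice. Since $\gamma\ll\lambda$, all choices can be made. ∎

## 11. Stage E (Proof of Lemma 14)

For each hub $j$, let $\mathcal S'_j\subseteq\mathcal S_j$ be the guests with an open gap at $j-1$ or $j$. Let $B'(j)\subseteq B(j)$ be the middles of the unspent spokes at $j$. By Lemma 13, these two sets have equal size, and each omits only $O(\sqrt\gamma n)$ elements.

Call $(s,v)$ *blocked* if $v$ is an inner vertex of a filling path of $G_s$, or the middle of a spoke already given to $G_s$. We go through the hubs in turn. At $j$ we distribute the spokes according to a perfect matching in the bipartite graph $F_j$ between $\mathcal S'_j$ and $B'(j)$, whose edges are the unblocked pairs $(s,v)$ with $v\in U_s$.

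If this always succeeds, each open gap at a hub $i$ receives a spoke at $i$ and a spoke at $i+1$. All middles given to one guest are distinct and new to it, so these spokes fill the gaps.

Put $\ell=\lceil\lambda^{1/3}m\rceil$. Suppose that when we reach $j$,

$(\ast)$ every element of $\mathcal S_j\cup B(j)$ lies in at most $\ell$ blocked pairs of $\mathcal S_j\times B(j)$.

Put $x=\lceil\delta m/20\rceil$, and remove any fewer than $\ell$ perfect matchings from $F_j$. By (T3), the minimum degree of what remains is at least $\delta m/10-O(\sqrt\gamma n)-2\ell\ge x$. Any two $x$-sets in opposite parts still span at least $\delta x^2/10-2\ell x>0$ edges.

Repeated use of Lemma 8(b) therefore gives $\ell$ edge-disjoint perfect matchings in $F_j$. Choose one of them uniformly at random, so that each pair is chosen with probability at most $1/\ell$. If $(\ast)$ fails, stop.

We show that $(\ast)$ very likely never fails. Initially each guest and each vertex lies in $O(\sqrt\gamma n)$ blocked pairs. Each hub $i\ne j$ adds at most one to any count in $(\ast)$.

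- Fix $s\in\mathcal S_j$. By (T1), at most $\lambda n$ hubs $i$ serve $s$. Each gives it a vertex of $B(j)$ with conditional probability at most $|B(i)\cap B(j)|/\ell\le5\lambda^4n/\ell$, by (A3). These probabilities sum to at most $20\lambda^{2/3}m$.
- Fix $v\in B(j)$. By (A2), at most $2m$ hubs $i$ have $v\in B(i)$. Each one outside the block of $j$ gives $v$ to a guest in $\mathcal S_j$ with conditional probability at most $|\mathcal S_i\cap\mathcal S_j|/\ell\le\lambda m/\ell$, by (T1). Allowing for the three other hubs in that block, the sum is at most $2\lambda^{2/3}m+3$.

By Lemma 6, very likely all these counts stay below $40\lambda^{2/3}m+O(\sqrt\gamma n)<\ell$. So some run completes. This proves Lemma 14, and with it Theorem 4. ∎

## 12. Concluding remarks

Stages C–E use nothing about the leftover of Stage B except that it is connected, has small maximum degree, and has the right degree parities. This is why the random packing needs so little analysis.

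The bound $cn/\log n$ enters only through the concentration estimates in Sections 6 and 8. For quasirandom hosts it is best possible up to the constant [1, Section 1.2]. Our argument therefore does not reach the remaining cases of Conjecture 2, which involve trees of larger degree.
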